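\documentclass{amsart}
\usepackage{amssymb,tikz,hyperref}

\title{A short proof of the Kenyon--Wilson formulas for Dyck tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyck paths, Dyck tilings, hook length formula}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\D{\mathcal{D}}
\newcommand\C{\mathrm{Chord}}
\newcommand\Dyck{\mathrm{Dyck}}
\newcommand\Peak{\mathrm{Peak}}
\newcommand\Val{\mathrm{Valley}}
\newcommand\HT{\mathrm{ht}}
\newcommand\lm{\lambda/\mu}
\newcommand\qint[1]{\left[ #1\right]_q}
\newcommand\flip[1]{#1^{\downarrow i}}
\newcommand\del[1]{#1{\setminus}i}

\begin{document}

\begin{abstract}
  Kenyon and Wilson conjectured two product formulas for Dyck tilings, one for
  a fixed lower path and one for a fixed upper path. Kim proved both. The
  second follows quickly from a local recurrence, while the first has required
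  either $q$-binomial summations or a bijection with linear extensions. We show
  that the first follows from the same local recurrence, because a nonempty
  Dyck path has one more peak than it has valleys. The proof is self-contained.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{Dyck path} of length $2n$ is a path from $(0,0)$ to $(2n,0)$ with
\emph{up steps} $U=(1,1)$ and \emph{down steps} $D=(1,-1)$ that stays weakly
above the $x$-axis. (We turn the pictures of \cite{Kim} clockwise by
$45^\circ$.) Let $\Dyck(2n)$ be the set of these paths. We write $\lambda(x)$
for the height of a path $\lambda$ at $x$, and $\lambda\le\mu$ if
$\lambda(x)\le\mu(x)$ for all $x$.

For integers $x,y$ with $x+y$ odd, the \emph{cell} $(x,y)$ is the square with
corners $(x\pm1,y)$ and $(x,y\pm1)$. It lies in \emph{column} $x$. For
$\lambda\le\mu$, the skew shape $\lm$ consists of the cells $(x,y)$ with
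$\lambda(x)<y<\mu(x)$, and $|\lm|$ is their number.

A \emph{Dyck tile} of \emph{half-length} $k\ge0$ is a set of $2k+1$ cells whose
centers are the vertices of a translated Dyck path of length $2k$. A
\emph{(cover-inclusive) Dyck tiling} of $\lm$ is a partition of $\lm$ into Dyck
tiles with the following property: whenever a tile $\eta$ lies above a tile
$\eta'$ in some column, a downward translate of $\eta$ is contained in $\eta'$.
Two examples appear in Figure~\ref{fig:collapse}. Let $\D(\lm)$ be the set of
these tilings, with $\D(\lm)=\emptyset$ if $\lambda\not\le\mu$, and let $|T|$ be
the number of tiles of $T$. The empty shape has exactly one tiling.

Kenyon and Wilson \cite{KW} showed that the numbers $(-1)^{|\lm|}|\D(\lm)|$ are
the entries of the inverse of a matrix arising in the double-dimer model. They
conjectured $q$-analogs for the row and column sums of the numbers $|\D(\lm)|$,
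stated in terms of chords.

A \emph{chord} $c$ of $\lambda$ is the pair formed by the first and last steps
of a subpath $U\alpha D$, where $\alpha$ is a translated Dyck path, possibly
empty. Its \emph{length} $|c|$ is the number of up steps in $U\alpha D$, and its
\emph{height} $\HT(c)$ is the height at which its up step ends. Each step
belongs to exactly one chord. Let $\C(\lambda)$ be the set of chords, and put
$\qint{n}=(1-q^n)/(1-q)$ and $\qint{n}!=\qint1\qint2\cdots\qint{n}$. The two
conjectures, first proved by Kim \cite{Kim}, are the following.

\begin{thm}[{\cite[Conjecture~1]{KW}, \cite[Theorem~1.1]{Kim}}]\label{thm:1}
Every $\lambda\in\Dyck(2n)$ satisfies
\[
\sum_{\mu\in\Dyck(2n)} \sum_{T\in\D(\lm)} q^{(|\lm|+|T|)/2}
= \frac{\qint{n}!}{\prod_{c\in \C(\lambda)} \qint{|c|}}.
\]
\end{thm}

\begin{thm}[{\cite[Conjecture~2]{KW}, \cite[Theorem~1.2]{Kim}}]\label{thm:2}
Every $\mu\in\Dyck(2n)$ satisfies
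\[
\sum_{\lambda\in\Dyck(2n)} \sum_{T\in\D(\lm)} q^{|T|}
= \prod_{c\in \C(\mu)} \qint{\HT(c)}.
\]
\end{thm}

Theorem~\ref{thm:2} has a short proof, found by Kim and independently by
Konvalinka \cite[Section~2]{Kim}, which examines the cell under one peak of
$\mu$. Theorem~\ref{thm:1} has been the hard one. Kim proved it by extending it
to truncated tilings of more general regions and evaluating $q$-binomial sums.
Kim, M\'esz\'aros, Panova, and Wilson \cite{KMPW} constructed a bijection with
linear extensions of a forest and applied the $q$-hook length formula of
Bj\"orner and Wachs \cite{BW}. Fayers \cite{Fayers} obtained the case $q=1$ from
a permutation module of the symmetric group.

Our observation is that the short argument for Theorem~\ref{thm:2} already
contains all the information about tilings that Theorem~\ref{thm:1} needs. One
adds up the resulting recurrence over all upper paths and all their peaks, and
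the sum telescopes.

In Section~\ref{sec:recurrence} we prove the recurrence. In
Section~\ref{sec:proof2} we deduce Theorem~\ref{thm:2}, as Kim and Konvalinka
did. Section~\ref{sec:proof1} contains the new proof of Theorem~\ref{thm:1},
and Section~\ref{sec:final-remarks} compares it with the earlier ones. No result
from the literature is used in the proofs.

\section{A recurrence for Dyck tilings}
\label{sec:recurrence}

A path has a \emph{peak} (resp.~\emph{valley}) at $i$ if its steps $i$ and $i+1$
are $UD$ (resp.~$DU$). Let $\Peak(\mu)$ and $\Val(\mu)$ be the sets of such $i$.
If $\mu=\alpha UD\beta$ with the displayed peak at $i$, we write
\[
\flip\mu=\alpha DU\beta,\qquad \del\mu=\alpha\beta.
\]
Let $\|T\|$ be the total half-length of the tiles of $T$, and put
\[
Z(\lambda,\mu)=\sum_{T\in\D(\lm)}p^{\|T\|}q^{|T|}.
\]
If $\mu$ is a Dyck path, so is $\flip\mu$, unless $\mu(i)=1$. In that case
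$\flip\mu$ goes below the axis, and $Z(\lambda,\flip\mu)=0$ for every Dyck path
$\lambda$, since $\lambda\not\le\flip\mu$.

The two cases in the next proof are those of \cite[Section~2]{Kim}. Here we keep
$\lambda$ fixed and also record $\|T\|$.

\begin{lem}\label{lem:peak}
Let $\lambda,\mu\in\Dyck(2n)$, let $i\in\Peak(\mu)$, and let
$h=(\mu(i)-\lambda(i))/2$. Then
\[
Z(\lambda,\mu)-qZ(\lambda,\flip\mu)=
\begin{cases}
p^{h}Z(\del\lambda,\del\mu)&\text{if $i\in\Peak(\lambda)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
If $\lambda\not\le\mu$, all the terms vanish. Assume $\lambda\le\mu$, so that
column $i$ of $\lm$ has $h$ cells. Let $s=(i,\mu(i)-1)$ be the cell just under
the peak of $\mu$. We divide the tilings $T\in\D(\lm)$ into two classes.

\smallskip
Case 1: $\{s\}$ is a tile of $T$. Removing it leaves a tiling in
$\D(\lambda/\flip\mu)$. Conversely, $\{s\}$ can be added to any such tiling,
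because no tile lies above $s$ and a single cell can be translated into any tile
below it. So this class contributes $qZ(\lambda,\flip\mu)$.

\smallskip
Case 2: $\{s\}$ is not a tile of $T$. Define the \emph{cap} of a cell
$(i,y)\in\lm$ to be the set
\[
\{(i-1,y-1),\ (i,y),\ (i+1,y-1)\}.
\]
We claim that each of the $h$ caps lies within a single tile, and that
$i\in\Peak(\lambda)$.

If $h=0$, there are no caps, and $\lambda(i\pm1)\le\mu(i\pm1)<\mu(i)=\lambda(i)$.
If $h>0$, the tile $\eta$ containing $s$ has more than one cell. The cells
$(i\pm1,\mu(i))$ lie above $\mu$, so every neighbor of $s$ in $\eta$ is lower
than $s$. No cell of a Dyck tile is lower than its ends, so $s$ is not an end of
$\eta$. Thus $\eta$ contains the cap of $s$. Every other tile meeting column $i$
contains a downward translate of $\eta$, hence the cap of its own cell in that
column. In particular the lowest cap lies in $\lm$. It contains the cells
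$(i\pm1,\lambda(i))$, so $\lambda(i\pm1)<\lambda(i)$. This proves the claim.

Hence the class is empty unless $i\in\Peak(\lambda)$, which we now assume. The
caps then partition columns $i-1,i,i+1$ of $\lm$, and the class consists exactly
of the tilings that split no cap. Collapse each cap to its left cell, and move
the columns to the right of $i+1$ two units to the left, as in
Figure~\ref{fig:collapse}. This identifies the set partitions of $\lm$ that
split no cap with all set partitions of $(\del\lambda)/(\del\mu)$. A block is a
Dyck tile if and only if its image is, since deleting or inserting consecutive
steps $UD$ preserves Dyck paths. Cover-inclusiveness is also preserved in both
directions: collapsing does not change which tiles lie above which, and it
commutes with vertical translation. We thus have a bijection from the class to
$\D((\del\lambda)/(\del\mu))$. It keeps the number of tiles, and lowers by one
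the half-length of each of the $h$ tiles meeting column $i$. So the class
contributes $p^hZ(\del\lambda,\del\mu)$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.45]
\draw[fill=yellow!50] (1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)
  --(5,3)--(4,2)--(3,3)--cycle;
\draw[fill=yellow!50] (3,3)--(4,2)--(5,3)--(6,2)--(7,3)--(5,5)--cycle;
\draw (6,2)--(7,1)--(8,2)--(7,3)--cycle;
\draw (7,1)--(8,0)--(9,1)--(8,2)--cycle;
\draw[very thick] (0,0)--(5,5)--(10,0);
\draw[very thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)
  --(8,0)--(9,1)--(10,0);
\draw[dashed,red] (4,-.5)--(4,5.3);
\draw[dashed,red] (6,-.5)--(6,5.3);
\node at (5,4) {$s$};
\node at (1.8,2.8) {$\mu$};
\node at (3,0) {$\lambda$};
\node at (12,2.3) {$\longleftrightarrow$};
\begin{scope}[shift={(14,0)}]
\draw[fill=yellow!50] (1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(3,3)--cycle;
\draw[fill=yellow!50] (3,3)--(4,2)--(5,3)--(4,4)--cycle;
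\draw (4,2)--(5,1)--(6,2)--(5,3)--cycle;
\draw (5,1)--(6,0)--(7,1)--(6,2)--cycle;
\draw[very thick] (0,0)--(4,4)--(8,0);
\draw[very thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1)--(6,0)--(7,1)--(8,0);
\draw[dashed,red] (4,-.5)--(4,5.3);
\end{scope}
\end{tikzpicture}
\caption{Case 2 of Lemma~\ref{lem:peak}, with $i=5$ and $h=2$.}
\label{fig:collapse}
\end{figure}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:proof2}

Set $p=1$ and let $G(\mu)=\sum_\lambda Z(\lambda,\mu)$. We use induction on
$\sum_x\mu(x)$, the empty path being trivial. Choose $i\in\Peak(\mu)$, and put
$k=\mu(i)$ and $P=\prod_{c\in\C(\del\mu)}\qint{\HT(c)}$. The map
$\lambda\mapsto\del\lambda$ is a bijection from the paths in $\Dyck(2n)$ with a
peak at $i$ to $\Dyck(2n-2)$. So summing Lemma~\ref{lem:peak} over $\lambda$
gives
\[
G(\mu)=qG(\flip\mu)+G(\del\mu).
\]
Compared with $\del\mu$, the paths $\mu$ and $\flip\mu$ each have one extra up
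step, ending at height $k$ and $k-1$ respectively. By induction $G(\del\mu)=P$
and $G(\flip\mu)=\qint{k-1}P$, where for $k=1$ the latter holds because both
sides are zero. Therefore $G(\mu)=(q\qint{k-1}+1)P=\qint{k}P$, as required.
\qed

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof1}

Set $p=q$. Since $|\lm|=2\|T\|+|T|$ for $T\in\D(\lm)$, the left side of
Theorem~\ref{thm:1} is
\[
F(\lambda)=\sum_{\mu\in\Dyck(2n)}Z(\lambda,\mu).
\]
We find a recurrence for $F$, and then check that the right side satisfies it.

\subsection{Step 1: Peaks minus valleys}

For a path $\mu$ from $(0,0)$ to $(2n,0)$, let
\[
r_i(\mu)=n-\frac{i+\mu(i)}2
\]
be the number of its up steps to the right of the line $x=i$.

\begin{prop}\label{prop:F}
For $n\ge1$ and $\lambda\in\Dyck(2n)$,
\[
F(\lambda)=\sum_{i\in\Peak(\lambda)}q^{r_i(\lambda)}F(\del\lambda).
\]
\end{prop}

\begin{proof}
The peaks and valleys of $\mu\in\Dyck(2n)$ alternate, beginning and ending with
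a peak. A valley has the same up steps to its right as the peak before it, and
the last peak has none. Hence
\begin{equation}\label{eq:one}
1=\sum_{i\in\Peak(\mu)}q^{r_i(\mu)}-\sum_{i\in\Val(\mu)}q^{r_i(\mu)}.
\end{equation}
Multiply \eqref{eq:one} by $Z(\lambda,\mu)$ and sum over $\mu$. Every Dyck path
with a valley at $i$ equals $\flip\mu$ for a unique Dyck path $\mu$ with a peak
at $i$, and $r_i(\flip\mu)=r_i(\mu)+1$. Since $Z(\lambda,\flip\mu)=0$ when
$\flip\mu$ is not a Dyck path, we get
\[
F(\lambda)=\sum_{i}\ \sum_{\mu:\,i\in\Peak(\mu)}
q^{r_i(\mu)}\bigl(Z(\lambda,\mu)-qZ(\lambda,\flip\mu)\bigr).
\]
Now apply Lemma~\ref{lem:peak}. Its exponent $h$ equals
$r_i(\lambda)-r_i(\mu)$, so
\[
F(\lambda)=\sum_{i\in\Peak(\lambda)}q^{r_i(\lambda)}
\sum_{\mu:\,i\in\Peak(\mu)}Z(\del\lambda,\del\mu).
\]
The inner sum is $F(\del\lambda)$, because $\del\mu$ runs once through
$\Dyck(2n-2)$.
\end{proof}

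\subsection{Step 2: Solving the recurrence}

Let $H(\lambda)=\prod_{c\in\C(\lambda)}\qint{|c|}$.

\begin{lem}\label{lem:hook}
For $n\ge1$ and $\lambda\in\Dyck(2n)$,
\[
\sum_{i\in\Peak(\lambda)}q^{r_i(\lambda)}\frac{H(\lambda)}{H(\del\lambda)}
=\qint{n}.
\]
\end{lem}

\begin{proof}
Call the sum $S(\lambda)$. We have $S(UD)=1$, and for $n\ge2$ we use induction.

Case 1: $\lambda=\alpha\beta$ with $\alpha\in\Dyck(2a)$, $\beta\in\Dyck(2b)$,
and $a,b\ge1$. The function $H$ is multiplicative under concatenation. The peaks
of $\lambda$ are those of $\alpha$ and $\beta$, and each peak of $\alpha$ gains
$b$ up steps to its right. Thus
\[
S(\lambda)=q^bS(\alpha)+S(\beta)=q^b\qint{a}+\qint{b}=\qint{n}.
\]

Case 2: $\lambda=U\alpha D$ with $\alpha\in\Dyck(2n-2)$. The peaks of $\lambda$
are those of $\alpha$, with the same up steps to their right. The one additional
chord has length $n$ before a peak is deleted and $n-1$ afterwards. Thus
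\[
S(\lambda)=\frac{\qint{n}}{\qint{n-1}}S(\alpha)=\qint{n}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:1} asserts that $F(\lambda)=\qint{n}!/H(\lambda)$. Both sides
are $1$ for $n=0$. For $n\ge1$, Proposition~\ref{prop:F}, induction on $n$, and
Lemma~\ref{lem:hook} give
\[
F(\lambda)=\sum_{i\in\Peak(\lambda)}q^{r_i(\lambda)}
\frac{\qint{n-1}!}{H(\del\lambda)}=\frac{\qint{n}!}{H(\lambda)}.
\]
This completes the proof. \qed

\section{Final remarks}
\label{sec:final-remarks}

The closest earlier proof of Theorem~\ref{thm:1} is the one in \cite{KMPW}.
Their bijection DTS repeatedly inserts a peak into a tiling, which is the inverse
of our collapse, and then attaches a single cell to each up step of the upper
path to the right of that peak. One step of this bijection yields
Proposition~\ref{prop:F}, so the statement of the proposition is implicit in
their work. To obtain it in that way, one has to find the last insertion in an
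arbitrary tiling, show that it can be undone, and follow the statistic through
the construction. Here the identity \eqref{eq:one} replaces all of this. In
exchange, we do not produce a bijection. Lemma~\ref{lem:hook} is a recursive form
of the case of the Bj\"orner--Wachs formula \cite{BW} used in \cite{KMPW}.

In comparison with \cite{Kim}, we need no truncated tilings, no boundary
parameters, and no $q$-Chu--Vandermonde or hypergeometric identity. The proof
also explains the exponent $(|\lm|+|T|)/2$. For general $p$, Step~1 produces the
factor $q^{r_i(\mu)}p^{r_i(\lambda)-r_i(\mu)}$, and $p=q$ is the choice that
makes it independent of $\mu$.

Recurrences like Lemma~\ref{lem:peak} go back to the work of Lascoux and
Sch\"utzenberger \cite{LS} on Kazhdan--Lusztig polynomials for Grassmannians,
which Shigechi and Zinn-Justin \cite{SZJ} expressed through Dyck tilings. Related
recurrences for the numbers $|\D(\lm)|$, including the second case of the lemma
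at $p=q=1$, appear in \cite[Section~3]{Fayers}. The identity \eqref{eq:one} is a
$q$-analog of the familiar fact that a Young diagram has one more addable cell
than removable cells. What we believe to be new is the use of \eqref{eq:one} to
pass from the local recurrence to Theorem~\ref{thm:1}.

\end{document}
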